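# The approximability of multidimensional scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multidimensional scaling asks for points in $\mathbb R^k$ whose distances best fit given dissimilarities. For every fixed $k$ we give a $(1+\varepsilon)$-approximation for the classical least-squares objective, running in quasi-polynomial time on polynomially bounded integer inputs. For $k\ge2$ only additive guarantees were known. The scheme works for $\ell_p$ error with $1\le p\le2$. This range is sharp: for $k\ge 4$ and $p>2$, every constant-factor approximation is NP-hard. We also show that the Kamada–Kawai objective is NP-hard to approximate within $n^{c}$, already for metric inputs and $k=3$. This answers a question of Bakshi, Cohen-Addad, Hopkins, Jayaram and Lattanzi. For Kamada–Kawai on metrics we give a quasi-polynomial additive approximation scheme.

## 1. Introduction

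Fix a dimension $k$ and rational numbers $p\ge1$ and $\alpha\ge0$. Given symmetric dissimilarities $d_{ij}\ge 0$ (positive if $\alpha>0$), we seek $X=(x_1,\dots,x_n)$ in $\mathbb R^k$ minimizing
$$\operatorname{cost}(X)=\sum_{i<j}\frac{\big|\,\|x_i-x_j\|-d_{ij}\big|^p}{d_{ij}^{\alpha}} .$$
Write OPT for the minimum. For $p=2$, the choices $\alpha=0,1,2$ give the standard objectives: *raw stress*, *Sammon's stress* and *Kamada–Kawai* (KK).

### Previous results

Raw stress is NP-hard to minimize even on the line [CD]. Dhamdhere [Dh] gave an $O(\log n)$-approximation for total additive error on the line and asked for an approximation scheme. For general $k$ the best result is due to Anderson, Bakshi and Hopkins [ABH]. They obtain raw stress $\mathrm{OPT}+\varepsilon\sum d_{ij}^2$ in polynomial time for fixed $k$ and $\varepsilon$, and leave a multiplicative scheme open. Multiplicative schemes were recently found for a different objective, the number of inexact distances [Fa, BDMN].

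For KK with aspect ratio $\Delta$, Demaine et al. [DHKLU] proved NP-hardness, ruled out an FPTAS, and obtained cost $\mathrm{OPT}+\varepsilon n^2$ in time $n^2\exp(\operatorname{poly}(\Delta/\varepsilon))$. Bakshi et al. [BCHJL] reduced the time to $n^{O(1)}\exp(\operatorname{poly}(\log\Delta/\varepsilon))$, with the weaker guarantee
$$\operatorname{cost}/n^2\le \tilde O(\log\Delta)\,(\mathrm{OPT}/n^2)^{1/\max(k,2)}+\varepsilon .$$
They asked for a polynomial-time constant-factor approximation for KK at large aspect ratio. They also asked for guarantees for weighted least squares and for Kruskal's Stress-1.

### New results

**Theorem 1.** Let $k\ge1$, $\alpha=0$ and $1\le p\le2$. For $\varepsilon,\eta\in(0,\frac14]$ there are deterministic algorithms with the following guarantees. The input need not be a metric.

- (a) For rational $d_{ij}$: cost at most $(1+\varepsilon)\mathrm{OPT}+\eta\max d_{ij}^p$, in time $\exp((\log(n/\eta)/\varepsilon)^{O(k)})$ plus a polynomial in the input length.
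- (b) For integers $0\le d_{ij}\le\Delta$: cost at most $(1+\varepsilon)\mathrm{OPT}$, in time $\exp((\log(n\Delta)/\varepsilon)^{O(k)})$.

Part (b) also applies to Stress-1, which is raw stress divided by $\sum\|x_i-x_j\|^2$. Indeed, if the distance vector of $X$ makes an angle $\theta$ with $d$, then optimizing over dilations of $X$ gives raw stress $\|d\|_2^2\sin^2\theta$ and Stress-1 equal to $\sin^2\theta$.

The next two theorems hold even when $d$ is a metric with integer values at most $n^{O(1)}$.

**Theorem 2.** If $k\ge3$ and $\alpha>1$, there is $c>0$ such that approximating OPT within a factor $n^c$ is NP-hard. In particular, this holds for Kamada–Kawai in $\mathbb R^3$.

**Theorem 3.** If $k\ge4$ and $p+\alpha>2$, then Min-UnCut reduces to approximating OPT, with a loss of $1+o(1)$ in the ratio. This includes Sammon's stress and unweighted $\ell_p$ error for every $p>2$.

Min-UnCut asks for the fewest edges whose deletion makes a graph bipartite. It is APX-hard [Hå], and a recent preprint [OAI] proves it NP-hard to approximate within every constant. Theorem 3 transfers both statements.

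Theorems 1 and 3 together give a sharp threshold. Take $k\ge4$ and polynomially bounded integer inputs, and assume NP has no quasi-polynomial time algorithms. Then **unweighted $\ell_p$ error has a quasi-polynomial approximation scheme exactly when $p\le2$, and least squares with weights $d^{-\alpha}$ has one exactly when $\alpha=0$.** This conclusion does not depend on [OAI].

By Theorem 2, some additive error is unavoidable for KK. On metrics, no other loss is needed.

**Theorem 4.** For KK on a metric with aspect ratio $\Delta$, a randomized algorithm finds cost at most $\mathrm{OPT}+\varepsilon n^2$ in time $\exp((\log(n\Delta)/\varepsilon)^{O(k)})$.

When $\Delta\ge n^{\Omega(1)}$, this running time has the same form as that of [BCHJL], and both the factor $\log\Delta$ and the fractional power of OPT disappear.

### Ideas

Consider points at small heights $h_i$ above a hyperplane. Reflecting point $i$ changes its distance to a point $j$ at distance $L$ by about $h_ih_j/L$. So nearly flat instances contain spin systems whose interactions decay like $L^{-(p+\alpha)}$. Two curves of $\ell$ points at distance $\ell$ interact with total strength $\ell^{2-p-\alpha}$. When $p+\alpha>2$, curves therefore act as insulated wires, and we can build sparse constraint systems from them.

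When $\alpha=0$ and $p\le2$, we show that the interaction across a well-chosen hyperplane is captured by polylogarithmically many bits. The error is proportional to the cost of the optimum plus the cost of a known reference solution. A dynamic program then improves the reference solution, and we iterate.

We borrow shifted dissections from Arora [Ar], low-rank summaries of dense instances from Frieze and Kannan [FK], and well-conditioned bases from $\ell_p$ regression [DDHKM].

Throughout, $O(\cdot)$ and $\lesssim$ hide constants depending only on $k,p,\alpha$.

## 2. A dynamic program

In Sections 2–4, configurations take values in $\Gamma=\{0,\dots,M\}^k$, where $M\ge n$ and the $d_{ij}$ are integers at most $M$. Put $\Lambda=\lceil\log_2 2M\rceil$, and let $\gamma\le1/2$ be the reciprocal of an integer. A quantity is *small* if it is at most $(\Lambda/\gamma)^{O(k)}$. A computation is *efficient* if its time is exponential in a small quantity.

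Write $c_C(X)$ for the cost of the pairs inside $C\subseteq[n]$, and $c_{A,B}(X)$ for the cost of the pairs in $A\times B$.

**Cuts.** Fix distinct reference points $z_1,\dots,z_n\in\{0,\dots,M\}^m$. For $|C|\ge2$, let $[a,a+R]$ be a longest side of the bounding box of $\{z_i:i\in C\}$, say in coordinate $\nu$. Each half-integer $\tau\in[a+R/4,a+3R/4]$ splits $C$ into nonempty sets $A,B$ according to the sign of $z_{i\nu}-\tau$. We call these splits the *cuts* of $C$. A cut shrinks an integer side length by a factor of $3/4$ or better, so nested cuts have depth at most $H=O(m\Lambda)$.

Put $t_i=|z_{i\nu}-\tau|$. There are at least $R/3$ choices of $\tau$, and each value $\frac12,\frac32,\dots$ of $t_i$ arises from at most two of them. Thus, for uniformly random $\tau$,
$$t_i\le R,\qquad \mathbb E_\tau[R/t_i]\lesssim\Lambda. \tag{1}$$

**Sketches.** A *sketch* on $C$ is a family of maps $\sigma_i:\Gamma\to\mathbb Z^D$, $i\in C$, where $D$ and the bit lengths of the values are small. For $A\subseteq C$ put $\sigma(Y_A)=\sum_{i\in A}\sigma_i(y_i)$. We say $Y$ *matches* $X$ on $(A,B,\sigma)$ if $\sigma(Y_A)=\sigma(X_A)$ and $\sigma(Y_B)=\sigma(X_B)$.

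A *budget* assigns a number $T_C(X)\ge1$ to each nonempty $C$ and each $X\in\Gamma^C$, with $T_A(X_A)+T_B(X_B)\le T_C(X)$ for every cut.

**Exchange property.** For every $C$ with $|C|\ge2$ one can efficiently list triples $(A,B,\sigma)$, each consisting of a cut and a sketch, so that every $X\in\Gamma^C$ has a listed triple for which
$$Y\text{ matches }X\quad\Longrightarrow\quad c_{A,B}(Y)\le c_{A,B}(X)+O(\gamma)\,T_C(X).$$

**Lemma 5.** If the exchange property holds, one can efficiently find $Y\in\Gamma^n$ such that $\operatorname{cost}(Y)\le\operatorname{cost}(X)+O(H\gamma)T_{[n]}(X)$ for all $X\in\Gamma^n$.

*Proof.* We define a procedure Solve$(C,\Sigma)$, where $\Sigma$ is a list of sketches on supersets of $C$. It returns one configuration $Y\in\Gamma^C$ for each attainable value of $\Sigma(Y)$.

If $|C|=1$, enumerate $\Gamma$. Otherwise, for each listed triple $(A,B,\sigma)$, call Solve on $A$ and on $B$ with $\sigma$ appended to $\Sigma$. Form all unions of one returned configuration on $A$ and one on $B$. Over all triples and unions, keep the cheapest configuration for each value of $\Sigma$, evaluating $c_C$ to within $\gamma$.

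Suppose nested cuts of $C$ have depth at most $h$. We claim that, for each $X\in\Gamma^C$, the entry for $\Sigma(X)$ costs at most $c_C(X)+Kh\gamma T_C(X)$, where $K$ is a constant. Take the triple supplied for $X$, and the two entries whose sketch values equal those of $X_A$ and $X_B$. Their union matches $X$ and has the same value of $\Sigma$. Induction bounds its cost inside $A$ and inside $B$, and the exchange property bounds its cost across the cut. Since $T_A+T_B\le T_C$ and $T_C\ge 1$, the claim follows.

Call Solve$([n],\emptyset)$. The depth is at most $H$, and the branching and all table sizes are exponential in a small quantity. Here $m$ will be $k$ or $O(\Lambda^2)$, so $H$ is small. ∎

The next lemma is our source of sketches. We write $\|\cdot\|_F$ for the Frobenius norm.

**Lemma 6.** Fix a cut $(A,B)$. Suppose each pair $(i,y)\in C\times\Gamma$ is assigned a class $P_i(y)$ from a set of $N$ classes. For each pair of classes let $F^{PP'}$ be a given real $A\times B$ matrix with entries of size $M^{O(1)}$, and put
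$$\mathcal F(Y)=\sum_{i\in A,\,j\in B}F_{ij}^{P_i(y_i)P_j(y_j)} .$$
If $N$ and $1/\lambda$ are small, one can efficiently construct a sketch with the following property. If $Y$ matches $X$, then they have the same class sizes $n_P$ in $A$ and $n'_{P'}$ in $B$, and
$$|\mathcal F(Y)-\mathcal F(X)|\le4\lambda\sum_{P,P'}\|F^{PP'}\|_F\sqrt{n_Pn'_{P'}}+2\lambda|A||B| .$$

*Proof.* Replace each entry by a multiple of $\lambda/2$ that is within $\lambda$ of it and no larger in absolute value. This accounts for the last term.

For each matrix $F$, select columns greedily. Let $F'$ be $F$ with its columns projected orthogonally to those already selected. Selecting a column with projection $f\ne0$ lowers $\|F'\|_F^2$ by $\|F'^{\top}f\|^2/\|f\|^2$. Averaging with weights $\|f\|^2$ shows that the best column lowers it by at least
$$\|F'^\top F'\|_F^2/\|F'\|_F^2\ \ge\ \|F'\|_{\rm op}^4/\|F\|_F^2 .$$
The operator norm never increases, so after at most $\lceil\lambda^{-4}\rceil$ steps it is at most $\lambda\|F\|_F$. Hence $\|g^\top F\|\le\lambda\|F\|_F\|g\|$ whenever $g$ is orthogonal to the selected columns. Select rows in the same way.

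Let $g_P(Y)\in\{0,1\}^A$ and $h_{P'}(Y)\in\{0,1\}^B$ be the class indicator vectors. The sketch records their sums, and their inner products with the selected columns and rows of $(2/\lambda)F^{PP'}$, respectively. For each pair of classes,
$$g(Y)^\top Fh(Y)-g(X)^\top Fh(X)=(g(Y)-g(X))^\top Fh(Y)+g(X)^\top F(h(Y)-h(X)).$$
If $Y$ matches $X$, each term on the right has absolute value at most $2\lambda\|F\|_F\sqrt{n_Pn'_{P'}}$. Sum over $P,P'$. ∎

Our classes come from floating-point rounding with a rational parameter $\delta\le1/2$. Call two reals *alike* if both are zero, or if they have the same sign and the same value of $\lfloor\log_{1+\delta}|\cdot|\rfloor$. Alike numbers $s,s'$ satisfy $|s-s'|\le\delta|s|$.

## 3. Proof of Theorem 1

Here $\alpha=0$ and $1\le p\le2$, and the reference points form a configuration $Z\in\Gamma^n$.

### 3.1 A geometric regularity lemma

Fix $C$ with $|C|\ge 2$, and let $W=\Gamma\times\{z_i:i\in C\}\subset\mathbb Z^{2k}$. For $w=(y,z)$ and $w'=(y',z')$ in $W$ put
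$$e(w,w')=\|y-y'\|-\|z-z'\| .$$
For $P,P'\subseteq W$, let $\operatorname{osc}(P,P')$ be the maximum minus the minimum of $e$ on $P\times P'$.

**Lemma 7.** There is an explicit family of $M^{O(1/\delta)}$ pairs, each consisting of a cut of $C$ and a partition of $W$ into $N=(\Lambda/\delta)^{O(k)}$ classes, with the following property. For every $X\in\Gamma^C$, some pair in the family satisfies
$$\sum_{i\in A,\,j\in B}\operatorname{osc}(P_i,P_j)^p\lesssim\delta\Lambda^2\mathcal E,\qquad\text{where }\ \mathcal E=\sum_{i,j\in C}|e(w_i,w_j)|^p.$$
Here $w_i=(x_i,z_i)$, and $P_i$ is the class of $w_i$.

The error is relative to $\mathcal E$, however close the distances of $X$ are to those of $Z$. This is what makes a multiplicative guarantee possible.

*Proof.* We construct the cut and the partition from $X$, and then count the possibilities. Put
$$Q(w,w')=\|y-y'\|^2-\|z-z'\|^2,\qquad L(w,w')=\|y-y'\|+\|z-z'\|,$$
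so that $Q=eL$. The function $Q$ has low rank. Namely, $Q(w,w')=\mathcal B(u(w),u(w'))$ for a fixed bilinear form $\mathcal B$, where
$$u(w)=(1,\ y,\ z,\ \|y\|^2-\|z\|^2)\in\mathbb Z^{2k+2}.$$

*Step 1: outliers.* Let $o$ be the centroid of $X$, and put $\omega(w)=\|y-o\|$ and $\omega_i=\omega(w_i)$. Call $w$ *far* if $\omega(w)>2kR$, and *near* otherwise. The reference points in $C$ have diameter at most $kR$. So for far $w_i$, the average of $e(w_i,w_j)$ over $j\in C$ is at least $\omega_i-kR\ge\omega_i/2$. Put $\varphi_i=\omega_i^p$ if $w_i$ is far, and $\varphi_i=0$ otherwise. Jensen's inequality gives
$$|C|\sum_i\varphi_i\le4\mathcal E. \tag{2}$$

*Step 2: a basis.* Let $I$ index the near points, and write $u_i=u(w_i)$. Since $L(w_i,w_j)\le5kR$ for $i,j\in I$,
$$\Psi:=\Big(\sum_{i,j\in I}|Q(w_i,w_j)|^p\Big)^{1/p}\lesssim R\,\mathcal E^{1/p}. \tag{3}$$
Let $p'$ be the conjugate exponent of $p$, let $V=\operatorname{span}\{u_i:i\in I\}$, and consider the finite set
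$$K=\Big\{\sum_{i\in I}\xi_iu_i:\ \xi\in\tfrac1n\mathbb Z^I,\ \|\xi\|_{p'}\le1\Big\}.$$
It contains every $u_i$ with $i\in I$. Choose a basis $v_1,\dots,v_l$ of $V$ from $K$ with maximum volume, and let $a_1,\dots,a_l$ be its coordinate functionals. By maximality, $|a_s|\le1$ on $K$.

Given any real $\xi$ with $\|\xi\|_{p'}\le1$, round it toward zero to $\frac1n\mathbb Z^I$. As $|a_s(u_i)|\le1$, this shows $|\sum\xi_ia_s(u_i)|\le2$. By duality, $\sum_{i\in I}|a_s(u_i)|^p\le2^p$. Put $\chi_i=\sum_s|a_s(u_i)|$ for $i\in I$. Then
$$\sum_{i\in I}\chi_i^p\lesssim1,\qquad|\mathcal B(v_s,v_{s'})|\le\Psi\quad\text{for all }s,s', \tag{4}$$
where the second bound is Hölder's inequality.

*Step 3: the cut.* Put $\beta_i=\chi_i^p\,t_i^{-p/2}$ for $i\in I$, and $\beta_i=0$ otherwise. Because $p\le2$, we have $(R/t_i)^{p/2}\le R/t_i$. By (1) and (4), some $\tau$ satisfies $\sum_i\beta_i\lesssim\Lambda R^{-p/2}$. Fix this $\tau$, and define $b_{ij}\ge0$ by
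$$b_{ij}^p=\Psi^p\beta_i\beta_j+\varphi_i+\varphi_j .$$
By (2) and (3),
$$\sum_{i,j\in C}b_{ij}^p\lesssim\Lambda^2\mathcal E. \tag{5}$$

*Step 4: quantiles.* Consider the three weights $\beta_j$, $\varphi_j$ and $1$ on $j\in C$. For each weight and each of the $2k$ coordinates, scan the values of that coordinate of the $w_j$ in increasing order. Mark a value whenever the weight accumulated since the last mark exceeds a $\delta$ fraction of the total. Let $S$ be the set of all marks, so $|S|\le6k/\delta$. In any coordinate, an interval disjoint from $S$ carries at most a $\delta$ fraction of each weight.

Call $(i,j)$ *separated* if, in every coordinate, the closed interval between $w_i$ and $w_j$ meets $S$. For fixed $i$, the unseparated $j$ carry at most a $2k\delta$ fraction of each weight. As a function of $j$, the quantity $b_{ij}^p$ is a nonnegative combination of the three weights. Therefore
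$$\sum_{(i,j)\text{ unseparated}}b_{ij}^p\le2k\delta\sum_{i,j\in C}b_{ij}^p. \tag{6}$$

*Step 5: the partition.* Put two elements $w=(y,z)$ of $W$ in the same class if they agree on being near, agree on whether $u(w)\in V$, and give alike values to all of the following functions:

- $\omega(w)$ and $z_\nu-\tau$;
- $a_s(u(w))$ for each $s$, when $u(w)\in V$;
- each coordinate of $w$ minus each element of $S$.

The nonzero absolute values of these functions lie between $M^{-O(1)}$ and $M^{O(1)}$; for the $a_s$ this follows from Cramer's rule. So each function has $O(\Lambda/\delta)$ classes of values. The functions in the last item cut each coordinate axis into $O(|S|\Lambda/\delta)$ intervals. Hence $N=(\Lambda/\delta)^{O(k)}$.

The cut and the partition are determined by $\tau,o,v_1,\dots,v_l,S$. These data consist of $O(1/\delta)$ rationals of $O(\Lambda)$ bits each. The family consists of all choices of such data.

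*Step 6: oscillation.* Fix $i\in A$ and $j\in B$, and let $w=(y,z)\in P_i$ and $w'=(y',z')\in P_j$. We claim that $|e(w,w')|\lesssim b_{ij}$ always, and that $|e(w,w')-e(w_i,w_j)|\lesssim\delta b_{ij}$ if $(i,j)$ is separated.

For a separated pair, write each coordinate of $w-w'$ as $(w_\mu-s)+(s-w'_\mu)$, where $s\in S$ is a separating mark. The two terms do not have opposite signs, and each is alike to its value at $(w_i,w_j)$. So $\|y-y'\|$, $\|z-z'\|$ and $L(w,w')$ are all within a factor $1+\delta$ of their values at $(w_i,w_j)$.

If $w_i$ or $w_j$ is far, then $L(w,w')\lesssim\max(\omega_i,\omega_j)\le b_{ij}$, and both claims follow.

If both are near, then $Q(w,w')=\sum_{s,s'}\mathcal B(v_s,v_{s'})\,a_s(u(w))\,a_{s'}(u(w'))$. By (4),
$$|Q(w_i,w_j)|\le\Psi\chi_i\chi_j,\qquad|Q(w,w')-Q(w_i,w_j)|\le3\delta\,\Psi\chi_i\chi_j .$$
Also $L(w,w')\ge|z_\nu-z'_\nu|\ge(t_i+t_j)/2\ge\sqrt{t_it_j}$. Since $e=Q/L$ and $b_{ij}=\Psi\chi_i\chi_j/\sqrt{t_it_j}$, both claims follow again.

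Thus $\operatorname{osc}(P_i,P_j)$ is $O(\delta b_{ij})$ for separated pairs and $O(b_{ij})$ for the others. Now apply (5) and (6). ∎

### 3.2 The exchange property

**Lemma 8.** The exchange property holds with budget $T_C(X)=c_C(X)+c_C(Z)+|C|^2$.

*Proof.* Put $r_{ij}=d_{ij}-\|z_i-z_j\|$. The cost of the pair $ij$ in $Y$ is $|e((y_i,z_i),(y_j,z_j))-r_{ij}|^p$. We use two elementary inequalities. First, for $a,b\ge 0$,
$$(a+b)^p\le(1+\gamma)a^p+(2/\gamma)b^p. \tag{7}$$
Second, the function $f(s,r)=|s-r|^p-|s|^p-|r|^p$ satisfies
$$|f(s,r)|\le5|sr|^{p/2}. \tag{8}$$
To see (8), assume by symmetry that $|r|\le|s|$. The mean value theorem gives $|f|\le5|s|^{p-1}|r|$, which is at most $5|sr|^{p/2}$ because $p\le2$.

Take $\delta=\gamma^2/\Lambda^2$ and $\lambda=\gamma/N$. For each member of the family in Lemma 7, fix a value $\hat e(P,P')$ attained by $e$ on each $P\times P'$. List the sketch given by Lemma 6 for
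$$F^{PP'}_{ij}=f(\hat e(P,P'),r_{ij}),$$
where $P_i(y)$ is the class of $(y,z_i)$.

Given $X$, take the member supplied by Lemma 7, and let $Y$ match $X$. Write $T=T_C(X)$. We have $\mathcal E\lesssim T$ and $\sum_{A\times B}|r_{ij}|^p\le T$. Consequently
$$\sum_{P,P'}n_Pn'_{P'}\operatorname{osc}(P,P')^p\lesssim\gamma^2T,\qquad\sum_{P,P'}n_Pn'_{P'}|\hat e(P,P')|^p\lesssim T. \tag{9}$$
These sums depend only on the class sizes, so they are the same for $X$ and $Y$.

Let $\hat c(Y)$ be the cost across the cut with $e$ replaced by $\hat e$. Then
$$\hat c(Y)=\sum_{A\times B}|r_{ij}|^p+\sum_{P,P'}n_Pn'_{P'}|\hat e(P,P')|^p+\mathcal F(Y).$$
By (8), $\|F^{PP'}\|_F\le5|\hat e(P,P')|^{p/2}T^{1/2}$. Lemma 6, Cauchy–Schwarz over the $N^2$ class pairs, and (9) give
$$|\hat c(Y)-\hat c(X)|\lesssim\lambda NT=\gamma T .$$
Finally, (7) and (9) give
$$c_{A,B}(Y)\le(1+\gamma)\hat c(Y)+O(\gamma T),\qquad\hat c(X)\le(1+\gamma)c_{A,B}(X)+O(\gamma T).$$
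Combine these three bounds and use $c_{A,B}(X)\le T$. ∎

### 3.3 Iteration and discretization

Let $\mathrm{OPT}_\Gamma$ be the optimum on the grid. Choose $\gamma=\Theta(\varepsilon/H)$. From any $Z\in\Gamma^n$ with distinct points, Lemmas 5 and 8 produce $Y$ with
$$\operatorname{cost}(Y)\le(1+\varepsilon)\mathrm{OPT}_\Gamma+\varepsilon\operatorname{cost}(Z)+n^2 .$$
Move each point of $Y$ by at most $n$ within $\Gamma$ to make the points distinct. The result costs at most $2\operatorname{cost}(Y)+O(n^4)$, and we use it as the next $Z$. Any initial $Z$ costs $M^{O(1)}$, and $2\varepsilon\le1/2$. So after $O(\Lambda)$ rounds,
$$\operatorname{cost}(Y)\le\frac{1+\varepsilon}{1-2\varepsilon}\,\mathrm{OPT}_\Gamma+O(n^4).$$

**Part (a).** Scale $d$ so that its maximum is an integer $U=\Theta(n^4/(\varepsilon\eta))$. Placing all points together costs at most $n^2U^p$. Hence an optimal configuration has diameter at most $M=2n^2U$, and we may translate it into $[0,M]^k$.

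Rounding this configuration and the $d_{ij}$ to integers changes each residual $\|x_i-x_j\|-d_{ij}$ by $O(1)$. Run the iteration on the rounded input. By (7), with $\varepsilon$ in place of $\gamma$, its output has true cost at most $(1+O(\varepsilon))\mathrm{OPT}+O(n^4/\varepsilon)$. For a suitable constant in $U$, the last term is at most $\eta U^p$. Rescaling $\varepsilon$ proves (a).

**Part (b).** Consider the integer matrix $G_{ij}=d_{1i}^2+d_{1j}^2-d_{ij}^2$, where $d_{ii}=0$. If it is positive semidefinite of rank at most $k$, factoring $G/2$ gives an exact embedding, whose coordinates are signed square roots of rationals.

Otherwise $G$ has a nonzero minor of order $k+1$, or a negative principal minor of order at most $k$. This minor has absolute value at least $1$. Suppose some $X$ has all residuals at most $\zeta\le1$ in absolute value. Then $G$ is entrywise within $O(\Delta\zeta)$ of the matrix $2\langle x_i-x_1,x_j-x_1\rangle$, which is positive semidefinite of rank at most $k$. Comparing minors gives $1\lesssim\Delta^{2k+1}\zeta$.

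Hence $\mathrm{OPT}\gtrsim\Delta^{-(4k+2)}$. Apply (a) with $\varepsilon/2$ and $\eta=\Theta(\varepsilon\Delta^{-(4k+4)})$. ∎

## 4. Proof of Theorem 4

Now $p=\alpha=2$ and $d$ is a metric. Scale its minimum to $\lceil1/\varepsilon\rceil$ and round all distances up to integers, which preserves the triangle inequality. Since $\mathrm{OPT}\le n^2$, an optimal configuration has diameter at most $M=(n+1)\max d_{ij}$. Rounding the distances and the points changes each ratio $s=\|x_i-x_j\|/d_{ij}$ by $O(\varepsilon(s+1))$. It therefore changes the cost by $O(\varepsilon(\operatorname{cost}+n^2))$, and we may work on $\Gamma$.

We use Bourgain's embedding in its algorithmic form [Bo, LLR]. In randomized polynomial time it finds $m=O(\log^2n)$ subsets of $[n]$ such that the vectors $z_i$ of distances from $i$ to these subsets satisfy
$$d_{ij}/O(\log n)\le\|z_i-z_j\|_\infty\le d_{ij}.$$
These are our reference points, so $H=O(\Lambda^3)$. We prove the exchange property with budget $T=T_C(X)=c_C(X)+|C|^2$. Lemma 5 with $\gamma=\Theta(\varepsilon/H)$ then proves the theorem, after rescaling $\varepsilon$.

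Fix $X\in\Gamma^C$. Let $o$ be its centroid, and put $\omega_i=R+\|x_i-o\|$. Inside $C$ we have $d_{ij}\lesssim\Lambda R$. Since $s^2\le2+2(s-1)^2$, it follows that $\sum_{i,j\in C}\|x_i-x_j\|^2\lesssim\Lambda^2R^2T$, and so $|C|\sum_i\omega_i^2\lesssim\Lambda^2R^2T$. By (1) and Markov's inequality, some cut satisfies both
$$G:=\sum_i\frac1{t_i}\lesssim\frac{\Lambda|C|}R,\qquad G':=\sum_i\frac{\omega_i^2}{t_i}\lesssim\frac\Lambda R\sum_i\omega_i^2 .$$
Thus $GG'\lesssim\Lambda^4T$. The sketch below depends only on $\tau$ and $o$, and we list it for all $M^{O(1)}$ choices of these.

The cost of the pair $ij$ at positions $y,y'$ equals
$$1+\frac{\|y-o\|^2+\|y'-o\|^2}{d_{ij}^2}-2\psi_{ij}(y,y'),\qquad\psi_{ij}(y,y')=\frac{\|y-y'\|}{d_{ij}}+\frac{\langle y-o,y'-o\rangle}{d_{ij}^2}.$$
Summed over $A\times B$, the middle term is a sum of functions of single points. Round each of these functions to a multiple of $\gamma$ and record their sum, divided by $\gamma$, in the sketch. This part of the cost then differs by at most $\gamma|C|$ between matching configurations.

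For the $\psi$ terms, take $\delta=\gamma/\Lambda^4$. Classify $(i,y)$ by the alike classes of $t_i$ and of the coordinates of $y-o$. This gives $N=(\Lambda/\delta)^{O(k)}$ classes. Choose a representative $(t_P,y_P)$ of each class, and put $\omega_P=R+\|y_P-o\|$. Set $F^{PP'}_{ij}=\psi_{ij}(y_P,y_{P'})$ if $t_i,t_j$ are alike to $t_P,t_{P'}$ respectively, and $F^{PP'}_{ij}=0$ otherwise. Append the sketch of Lemma 6 with $\lambda=\delta/N^2$.

Across the cut we have $d_{ij}\ge t_i+t_j$, so $d_{ij}^{-2}\le1/(t_it_j)$ and $d_{ij}^{-1}\le R/(t_it_j)$. Hence the entries of $F^{PP'}$ are $O(\omega_P\omega_{P'}/(t_Pt_{P'}))$. Replacing positions by their representatives changes $\psi_{ij}$ by $O(\delta)$ times the same quantity. For $X$, and for any $Y$ with the same class sizes, the total change is therefore
$$O(\delta)\Big(\sum_i\omega_i/t_i\Big)^2\lesssim\delta\,GG'\lesssim\gamma T .$$

The sum of $t_i^{-2}$ over those $i$ with $t_i$ alike to $t_P$ is $O(G/t_P)$. Consequently
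$$\|F^{PP'}\|_F\sqrt{n_Pn'_{P'}}\lesssim G\sqrt{\frac{n_P\omega_P^2}{t_P}}\sqrt{\frac{n'_{P'}\omega_{P'}^2}{t_{P'}}}\lesssim GG' .$$
The error in Lemma 6 is thus $O(\lambda N^2GG'+\lambda|C|^2)=O(\gamma T)$. This proves the exchange property. ∎

## 5. Hardness

Put $q=p+\alpha$. In both hardness theorems $q>2$.

### 5.1 Reduction from a problem about heights

A *height instance* consists of distinct *sites* $b_i\in\mathbb Q^{k-1}$ and a rational pseudometric $\delta_{ij}$ on them. Put $L_{ij}=\|b_i-b_j\|$. The task is to choose real heights $v_i$ minimizing
$$\Phi(v)=\sum_{i<j}\frac{|(v_i-v_j)^2-\delta_{ij}^2|^p}{L_{ij}^{\,q}} .$$
The instance has *size at most* $S$ if $S\ge2$ bounds the number of sites and the absolute values of all numerators and denominators in the data.

**Lemma 9.** Let $k\ge3$. From a height instance of size at most $S$, one can compute in time $S^{O(1)}$ a number $\kappa>0$ and an integer metric such that
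$$|\mathrm{OPT}/\kappa-\min\Phi|\le1/S .$$
The metric has between $S$ and $S^{O(1)}$ points, and its distances are at most $S^{O(1)}$.

*Proof.* We confine each site to a large circle, and its angle on that circle plays the role of height. Let $\rho$ be a sufficiently large fixed power of $S$, and $N$ a sufficiently large fixed power of $\rho$. In this proof $o(1)$ denotes a quantity bounded by $S^{O(1)}/\rho$, with an exponent independent of the choice of $\rho$.

*Construction.* Write $b_i=(\pi_i,y_i)\in\mathbb R^{k-2}\times\mathbb R$, put $\rho_i=\rho+y_i$, and define
$$x_i(\theta)=(\pi_i,\ \rho_i\cos\theta,\ \rho_i\sin\theta).$$
Let $e_0=0$, and let $e_1,\dots,e_{k-2}$ be the standard basis of the *axis* $\mathbb R^{k-2}\times\{0\}$. For each $s=0,\dots,k-2$, create a cluster of $N$ *anchors* $e_s+(t/N^2)e_1$, where $1\le t\le N$.

The points of the metric are the sites and the anchors. Two anchors have their Euclidean distance. Site $i$ and anchor $a$ have distance $\|x_i(\theta)-a\|$, which does not depend on $\theta$. Two sites have distance
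$$d_{ij}=\sqrt{L_{ij}^2+\rho^{-2}\delta_{ij}^2}.$$

This is a metric. Triples with at most one site are Euclidean. Triples of sites satisfy the triangle inequality because $L$ and $\delta$ do. For two sites and an anchor, $|d_{ia}-d_{ja}|\le L_{ij}\le d_{ij}\le d_{ia}+d_{ja}$.

We have the identity
$$\|x_i(\theta_i)-x_j(\theta_j)\|^2=L_{ij}^2+4\rho_i\rho_j\sin^2\frac{\theta_i-\theta_j}2. \tag{10}$$
Suppose $|v_i|\le S^{O(1)}$ and each site $i$ is placed at a point $x_i$ within $O(\rho^{-9})$ of $x_i(v_i/\rho^2)$. Then (10) gives $\|x_i-x_j\|^2=L_{ij}^2+\rho^{-2}((v_i-v_j)^2+o(1))$. Since $S^{-2}\le L_{ij}\lesssim S$,
$$\|x_i-x_j\|-d_{ij}=\frac{(v_i-v_j)^2-\delta_{ij}^2+o(1)}{2\rho^2L_{ij}} .$$
With $\kappa=(2\rho^2)^{-p}$, the pairs of sites therefore cost
$$\kappa\,(\Phi(v)+o(1)). \tag{11}$$

*Upper bound.* A minimizer $v$ of $\Phi$ with $v_1=0$ has $\Phi(v)\le\Phi(0)\le S^{O(1)}$, so $|v_i|\le S^{O(1)}$. Place site $i$ at $x_i(v_i/\rho^2)$ and each anchor at its own position. Pairs involving anchors cost nothing. Hence $\mathrm{OPT}\le\kappa(\min\Phi+o(1))\le\kappa S^{O(1)}\le1$.

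*Lower bound.* Take an optimal configuration, and pick one random anchor from each cluster. (This replication argument is standard; see, for example, [Fa].) A given anchor is picked with probability $1/N$. So for some choice, the pairs joining a picked anchor to a site or to another picked anchor cost at most $1/N$ in total. All input distances are $O(\rho)$, so for large $N$ each of these pairs has residual at most $\rho^{-10}$.

By Gram–Schmidt, after an isometry the picked anchors lie within $O(\rho^{-10})$ of $e_0,\dots,e_{k-2}$. For each site $i$ and each $s$ we then have
$$\|x_i-e_s\|^2=\|x_i(0)-e_s\|^2+O(\rho^{-9}).$$
Subtracting the equation for $s=0$ from the others shows that the projection of $x_i$ to the axis is $\pi_i+O(\rho^{-9})$. The equation for $s=0$ then shows that its distance from the axis is $\rho_i+O(\rho^{-9})$. So $x_i$ is within $O(\rho^{-9})$ of some $x_i(\theta_i)$.

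Rotate about the axis so that $\theta_1=0$, and take $|\theta_i|\le\pi$. Since $\mathrm{OPT}\le\kappa S^{O(1)}$, the pair of sites $(1,i)$ has residual at most $\rho^{-2}S^{O(1)}$. By (10), $v_i:=\rho^2\theta_i$ satisfies $|v_i|\le S^{O(1)}$. Now (11) gives $\mathrm{OPT}\ge\kappa(\min\Phi-o(1))$.

*Integrality.* Round all distances up to multiples of $1/U$, which preserves the triangle inequality. The distances lie between $N^{-2}$ and $O(\rho)$. A configuration of cost at most $2$ for either metric has diameter $N^{O(1)}$, so rounding changes its cost by $N^{O(1)}/U$. This is at most $\kappa/\rho$ when $U$ is a large fixed power of $N$. Finally, multiply all distances by $U$, and multiply $\kappa$ by $U^{p-\alpha}$. ∎

### 5.2 Wires

A *lattice model* of a graph $G$ consists of disjoint connected subgraphs of the integer lattice, one for each vertex, together with one lattice edge joining the corresponding subgraphs for each edge of $G$.

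Every graph on $[s]$ has a model in $\mathbb Z^3$. For vertex $a$, use the row $[s]\times\{a\}\times\{0\}$ and the column $\{a\}\times[s]\times\{1\}$, joined above $(a,a)$. For an edge $ab$, use the vertical edge above $(b,a)$.

Every planar graph has a polynomial-size model in $\mathbb Z^2$, computable in polynomial time. This follows from a visibility representation [TT], which draws vertices as horizontal segments and edges as vertical segments, without crossings, on a grid of linear side length.

Fix a model in the nonnegative orthant of $\mathbb Z^{k-1}$. Let $m$ bound its coordinates and its total number of lattice vertices and edges. We may assume $m$ exceeds any given constant. Choose an integer $J\ge3$ and an even integer $g$, and magnify the model by $\ell=Jg$. On each magnified edge that represents an edge of $G$, delete the open middle interval of length $g$. Take all remaining integer points of the drawing as sites.

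There are at most $m\ell$ sites. They form one *piece* for each vertex of $G$, and each piece is connected by unit steps. For an edge of $G$, its *contact pairs* are the pairs of sites on its magnified edge that lie on opposite sides of the gap. Their total weight $\sum L_{ij}^{-q}$ is the same for every edge, namely
$$w=\sum_{s,t=0}^{(\ell-g)/2}(g+s+t)^{-q}=\Theta(g^{2-q}). \tag{12}$$

Any other two sites in different pieces are at distance at least $\ell/2$. This is clear if they lie on disjoint lattice edges or vertices. If their edges share an endpoint, one of the sites lies beyond a gap from that endpoint, and the edges meet at an angle of at least $90^\circ$. Hence the non-contact pairs between different pieces have total weight
$$O(m^2\ell^{2-q})=O(m^2J^{2-q})\,w. \tag{13}$$

### 5.3 Proof of Theorem 3

Let $u\le m$ be the Min-UnCut value of $G$. We may assume $u\ge1$, since bipartiteness is easy to test. Use the model in $\mathbb Z^3$. Take $J=m^{O(1)}$ with $J^{q-2}\ge m^3$, and then take $g=m^{O(1)}$ so large that $w\le m^{-2}$.

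Add $N_0$ *ground* sites at $-(1+t/N_0)e_1$, where $1\le t\le N_0$. Define the pseudometric $\delta$ to be:

- $0$ within each piece and within the ground;
- $2$ between different pieces;
- $1$ between the ground and any piece.

Give the ground height $0$, and give the pieces heights $\pm1$ according to an optimal cut. By (12) and (13),
$$\min\Phi\le4^pw\,(u+O(1/m))<1 .$$

Conversely, let $v$ minimize $\Phi$. For some ground site, the pairs joining it to the pieces contribute at most $1/N_0$. Translate the heights so that this site has height $0$. All site distances are $O(m\ell)$. So if $N_0$ is a large fixed power of $m$, every site in a piece has $|v_i^2-1|\le1/m$, and hence is within $1/m$ of $\pm1$.

Two sites one step apart with heights of opposite sign would contribute at least $1$. Thus the sign is constant on each piece, and these signs define a cut of $G$. Each uncut edge contributes at least $(4-4/m^2)^pw$. Therefore
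$$\min\Phi=4^pw\,(u\pm O(1/m)).$$
Apply Lemma 9 with a size bound $S=m^{O(1)}$ satisfying $S\ge m/w$. Then $\mathrm{OPT}/(4^pw\kappa)=(1\pm O(1/m))u$. ∎

### 5.4 Proof of Theorem 2

We first prove a planar, robust version of Saxe's theorem [Sa] on embedding weighted graphs in the line.

**Lemma 10.** Given a planar graph $G$ and a metric $\lambda$ on its vertices with nonzero values in $\{1,2,3\}$, it is NP-hard to distinguish the following cases.

- **Yes:** some $f:V(G)\to\mathbb R$ with $|f|\lesssim|V(G)|$ has $|f(a)-f(b)|=\lambda_{ab}$ on every edge.
- **No:** every $f:V(G)\to\mathbb R$ has an edge with $\big||f(a)-f(b)|-\lambda_{ab}\big|>1/5$.

*Proof.* We reduce from Not-All-Equal 3-SAT, which is NP-complete [Sc]. Suppose there are $s$ variables and $t$ clauses. Number the literal occurrences $1,\dots,3t$, clause by clause.

Take the grid graph on $\{0,\dots,s\}\times\{0,\dots,3t\}$, with horizontal edges of length $1$ and vertical edges of length $2$. If occurrence $j$ uses variable $i$, add the diagonal from $(i-1,j-1)$ to $(i,j)$. Give it length $3$ for a positive literal and length $1$ for a negative one. For clause $r$, add an edge of length $2$ from $(0,3r-3)$ to $(0,3r)$, drawn outside the grid. The graph is planar.

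Set $\lambda=2$ on all non-edges. The only possible violation of the triangle inequality is a triangle with lengths $1,1,3$. There is none, because no edge of length $1$ joins the two rows connected by a diagonal of length $3$.

Given a satisfying assignment, let $\xi_i\in\{\pm1\}$ and $\zeta_j\in\{\pm1\}$ be the values of the variables and of the literal occurrences. Then
$$f(i,j)=\sum_{i'\le i}\xi_{i'}+2\sum_{j'\le j}\zeta_{j'}$$
realizes every edge length.

Conversely, suppose $f$ realizes every edge length to within $1/5$. Round the difference along each oriented edge to $\pm\lambda_{ab}$. Around a cycle of at most four edges, the rounded differences sum to an integer of absolute value at most $4/5$, hence to $0$.

Around a grid square, the horizontal edges contribute $0$ or $\pm2$, and the vertical edges contribute $0$ or $\pm4$. So both contributions vanish. Hence all steps from column $i-1$ to column $i$ have a common sign $\xi_i$, and all steps from row $j-1$ to row $j$ have a common sign $\zeta_j$. The triangles force $\zeta_j$ to be the value of literal $j$ under $\xi$. The clause cycles force the three signs in each clause to sum to $\pm1$. Thus $\xi$ is a satisfying assignment. ∎

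Take a planar lattice model of this graph and build the sites of Section 5.2. Put $\mu=m^{-2}$, and choose $J=m^{O(1)}$ with $J^{q-2}\ge m^{2p+3}$. By (12), $w\lesssim g^{2-q}$ and
$$(m\ell)^{p-1}w\lesssim(mJ)^{p-1}g^{1-\alpha}.$$
Because $\alpha>1$, we can choose $g=m^{O(1)}$ so that
$$w<2^{-q}\mu^{2p},\qquad(m\ell)^{p-1}w\le\mu^{2p}. \tag{14}$$

Let $\epsilon_i\in\{0,1\}$ be the parity of the coordinate sum of site $i$. Within a piece, set $\delta_{ij}=\mu|\epsilon_i-\epsilon_j|$. Between the pieces of $a$ and $b$, set $\delta_{ij}=\lambda_{ab}$. This is a pseudometric. The small zigzag prescribed within each piece will make that piece rigid.

**Yes case.** Give site $i$ in the piece of $a$ the height $f(a)+\mu\epsilon_i$. Pairs within a piece contribute nothing. Contact pairs have $|(v_i-v_j)^2-\delta_{ij}^2|\le7\mu$, and for all other pairs this quantity is $O(m^2)$. By (12) and (13),
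$$\Phi(v)\lesssim m\mu^pw+m^{2p+2}J^{2-q}w\lesssim w/m .$$

**No case.** We show that $\Phi(v)\ge10^{-p}w$ for every $v$. We may assume $\Phi(v)\le w$.

For a unit step $ij$ within a piece, put $r_{ij}=|(v_i-v_j)^2-\mu^2|$. The sum of $r_{ij}^p$ over all unit steps is at most $w$. So by (14),
$$\big||v_i-v_j|-\mu\big|\le r_{ij}/\mu\le\mu/2 .$$

Along a simple path in a piece, the height increments must alternate in sign. Otherwise two sites of equal parity, at distance at most $2$, would differ in height by at least $\mu$. That pair alone would contribute at least $2^{-q}\mu^{2p}>w$.

The alternating terms $\pm\mu$ cancel in pairs. By Hölder's inequality and (14), any two heights in one piece therefore differ by at most
$$\mu+\mu^{-1}(m\ell)^{1-1/p}w^{1/p}\le2\mu\le1/20 .$$

Let $f(a)$ be the height of any one site in the piece of $a$. Some edge $ab$ has error greater than $1/5$ under $f$. Each of its contact pairs then has $\big||v_i-v_j|-\lambda_{ab}\big|\ge1/10$. Since $\lambda_{ab}\ge1$, also $|(v_i-v_j)^2-\lambda_{ab}^2|\ge1/10$. These pairs contribute at least $10^{-p}w$, as claimed.

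Apply Lemma 9 with a size bound $S=m^{O(1)}$ satisfying $S\ge m/w$. The resulting metric has $n=m^{O(1)}$ points, and its optimum differs between the two cases by a factor $\Omega(m)$. This is at least $n^c$ for some $c>0$. ∎

## 6. What remains open

Our schemes run in quasi-polynomial time, and the exponent in Theorem 1(b) depends on $\log\Delta$. We have not obtained a polynomial-time scheme for raw stress. The multiplicative approximability of Kamada–Kawai for $k\le2$ also remains open, as does that of Sammon's stress for $k\le3$.
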